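\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eh}{{\cal E}_h}
\newcommand{\Qh}{Q_h}
\newcommand{\Tor}{{\cal T}}
\newcommand{\sm}{\setminus}
\newcommand{\rox}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\ }
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Reeb cylinders in energy surfaces and \\
existence of Poincar\'e sections with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compact regular energy surfaces of natural Hamiltonian systems with
two degrees of freedom in an exact magnetic field, and allow a Poincar\'e
section to be bounded by closed orbits. Without a field such a section is now
known to exist always. We show that every nonzero field admits a potential for
which there is no section at all. This happens for every topological type of
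energy surface, and already for a polynomial potential in a constant field. We
also find the exact size of the vector potential at which sections can first be
lost. The obstacle is an invariant Reeb cylinder. For systems with a Bott or
real analytic integral we prove that it is the only obstacle. An analytic
integrable system therefore has a section at all but countably many energies.
\end{abstract}

\section{Introduction}

The reduction of a flow on an energy surface to a map of a two dimensional
section goes back to Poincar\'e and Birkhoff \cite{Birkhoff}. Bolsinov, Dullin
and Wittek \cite{BDW} listed the compact energy surfaces of natural systems with
two degrees of freedom in a magnetic field, and proved that a {\em closed}
complete transverse section is possible only on $S^1\times S^2$ and $T^3$.
For a globally defined vector potential these two cases are excluded as well,
because a closed transverse surface would have nonzero symplectic area,
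contrary to Stokes' theorem; see Braddell \cite{Braddell} for obstructions of
this kind. The question is therefore whether there is a section bounded by
closed orbits, that is, a Birkhoff section.

On energy surfaces of contact type the answer is yes. It was obtained for
convex surfaces in \cite{HWZ}, generically in \cite{CDHR,CM}, for geodesic
flows in \cite{AM}, and very recently without any restriction by
Cristofaro-Gardiner and Edtmair \cite{CGE}. Their theorem covers all natural
systems without a magnetic field, but not the whole class of \cite{BDW}. The
familiar flows without a section are those that have no closed orbits and are
not suspensions \cite{CDHR}. The horocycle flow is one of them, but its
magnetic field is not exact. We know of no earlier example in the class of
\cite{BDW}.

In the first part we show that the nonexistence theorem of \cite{BDW} extends,
for suitable systems on every one of the energy surfaces listed there, to
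sections with arbitrary boundary. It is enough to add a vector potential
supported in a small disc, with $|A|$ nowhere larger than the speed of the
particle, and this bound is optimal. Alternatively one can keep any nonzero
field and change the potential. Thus the conclusion of \cite{CGE} holds for all
potentials if and only if the field vanishes. In the second part we decide the
question completely for integrable systems: a section exists if and only if
there is no invariant Reeb cylinder. Neither contact type nor stability is
assumed, and an analytic integral may have arbitrarily degenerate
singularities.

Several ingredients are borrowed. Reeb cylinders are tangent homologies in the
sense of Sullivan \cite{Sullivan}. They are known to obstruct the contact and
stability conditions \cite{CV,Cardona} and the existence of symmetries
\cite{PDP}. Realizing a vector field on an invariant graph of a Lagrangian
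system is an idea of Ma\~n\'e \cite{Mane}. The work closest to our existence
theorem is that of Cardona and Rechtman \cite{CR} and of Kuang \cite{Kuang}.
The former construct sections in the complement of finitely many invariant
tori, for stable Hamiltonian structures whose natural integral is analytic and
nonconstant. The latter treats toric foliations and separable Hamiltonians.
Our passage through a family of Liouville tori is a cohomological version of
the helix boxes of \cite{CR}.

\section{Energy Surfaces and Reeb Cylinders}

Let $Q$ be a connected oriented surface with a Riemannian metric, a potential
$V$ and a 1-form $A$, all smooth. The Hamiltonian on $T^*Q$ is
\begin{equation}\label{eq:H}
  H(q,p)=\tfrac12\,|p-A(q)|^2+V(q).
\end{equation}
The velocity $\dot q$ is the vector dual to $p-A$, and the magnetic field is
$dA$. With $\vartheta=p\,dq$ the Hamiltonian vector field $X$ satisfies
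$\iota_Xd\vartheta=-dH$. Its flow is denoted by $g^t$.

Throughout, $\Qh$ is a compact connected component of $\{V\le h\}$ such that
$dV\ne0$ wherever $V=h$. The {\em energy surface} $\Eh$ is the part of
$\{H=h\}$ over $\Qh$. On it $X$ has no zeros and preserves a volume form. By
\cite{BDW}, $\Eh$ is $S^3$ or a connected sum of copies of $S^1\times S^2$ if
$\partial\Qh\neq\emptyset$, and the unit tangent bundle of $Q$ otherwise. Its
topology depends only on $\Qh$.

The following definitions apply to any smooth vector field $X$ without zeros on
a closed connected oriented 3-manifold $E$. A {\em section} is an immersed
compact surface $S$ with three properties.
\begin{itemize}
\item The boundary of $S$, which may be empty, covers a finite union $L$ of
closed orbits, called the binding.
\item The interior of $S$ is embedded in $E\sm L$ and transverse to $X$.
\item Every orbit outside $L$ meets $S$ at arbitrarily large positive and
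negative times.
\end{itemize}
These are the Birkhoff sections of \cite{CDHR,CGE}. We put no condition on the
genus, on the multiplicities of the boundary, or on the return time. The
complete transverse sections of \cite{BDW} are the case $L=\emptyset$.

A {\em Reeb cylinder} is a $C^1$ immersion of a compact annulus $C$ into $E$
such that $X$ is tangent to $C$ and to $\partial C$, and the flow runs along
the two boundary circles in opposite directions. In other words, oriented by
the flow they represent opposite generators of $H_1(C;\Z)$.

\begin{proposition}\label{prop:obstacle}
A flow with a Reeb cylinder has no section.
\end{proposition}

Suppose that $S$ is a section with binding $L$, and coorient it by the flow. A
path in $E\sm L$ has an intersection number with $S$, where an end point on $S$
is counted as lying on the positive side. This number is additive and is
invariant under homotopies in $E\sm L$ with fixed end points. We first prove a
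statement about one end of a cylinder.

\step{Collar inequality.} Let $S^1\times[0,1)$ be $C^1$ immersed and tangent to
$X$. Assume that its boundary circle covers a closed orbit $\gamma$ and that
its interior misses $L$. Let $c$ be a circle $S^1\times\{s\}$, $s>0$, oriented
like the flow on the boundary. Then
\begin{equation}\label{eq:collar}
  S\cdot c>0 .
\end{equation}

To see this, take a small disc $D$ transverse to $\gamma$, with centre
$z\in\gamma$. It cuts out of the collar an arc $\ell$ that starts at a boundary
point $x_0$ over $z$. The return map $P$ of $\ell$ within the collar is defined
near $x_0$, fixes $x_0$ and is increasing. Choose $x\in\ell\sm\{x_0\}$ close to
$x_0$. One of $P(x)$ and $P^{-1}(x)$ lies in $(x_0,x]$. Reversing time does not
change $S\cdot c$, so we may assume that $P^n(x)\in(x_0,x]$ for all $n\ge0$.
The orbit segment from $x$ to $P^n(x)$, closed up by a piece of $\ell$, is
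homotopic to $nc$ in the interior of the collar. Therefore
\[
  n\,(S\cdot c)=i_n+j_n ,
\]
where $i_n$ comes from the orbit segment and $j_n$ from the piece of $\ell$.
The orbit crosses $S$ infinitely often and always positively, so
$i_n\to+\infty$. It remains to show that $j_n$ is bounded.

If $\gamma\not\subset L$, then near $z$ the surface $S$ is empty or is a disc
dividing a small ball, and $|j_n|\le1$. If $\gamma\subset L$, then near $z$ the
surface consists of finitely many half discs with edge on $\gamma$. They meet
$D$ transversely, in $C^1$ arcs starting at $z$. In polar coordinates on $D$
each of these arcs, and also $\ell$, is a graph $\varphi=\varphi(r)$ with
$\varphi$ continuous up to $r=0$. We may take $D$ so small that each $\varphi$
varies by less than $\pi/2$. The difference of two of them then ranges over an
interval containing at most one multiple of $2\pi$. So a piece of $\ell$ has
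intersection number $0$ or $\pm1$ with each half disc. This bounds $j_n$ and
proves (\ref{eq:collar}).

\medskip
Now let $C$ be a Reeb cylinder. The preimage of $L$ in $C$ is a finite union of
closed orbits. None of them is contractible in $C$, since $X$ has no zeros.
Cut $C$ along them. At least one piece is again a Reeb cylinder, and its
interior misses $L$. For the core circle $c$ of this piece, (\ref{eq:collar})
gives $S\cdot c>0$ at one end and $S\cdot(-c)>0$ at the other. This is a
contradiction. \rox

\section{Nonexistence of Poincar\'e sections with boundary}

All our examples come from one construction. Take isothermal polar coordinates
$(r,\varphi)$ on a disc in $\Qh$ and an annulus $R=\{r_1\le r\le r_2\}$ in it.
Let $\zeta=a\,dr+b\,d\varphi$ be a 1-form near $R$ such that
\begin{equation}\label{eq:signs}
\begin{gathered}
  a>0 \ \text{ inside } R,\qquad
  a=0 \ \text{ and }\ \partial_ra\ne0 \ \text{ on }\partial R,\\
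  b>0 \ \text{ for } r=r_1,\qquad b<0 \ \text{ for } r=r_2 .
\end{gathered}
\end{equation}
Then $\zeta$ has no zeros near $R$. Suppose also that near $R$
\begin{equation}\label{eq:HJ}
  \tfrac12|\zeta|^2+V=h,\qquad d(A+\zeta)=0 .
\end{equation}
The graph $p=A+\zeta$ is then a Lagrangian surface in $\Eh$, so it is tangent
to $X$. On it $\dot q$ is dual to $\zeta$, which means that
$(\dot r,\dot\varphi)$ is a positive multiple of $(a,b/r^2)$. By
(\ref{eq:signs}) the graph over $R$ is a Reeb cylinder, and by
Proposition~\ref{prop:obstacle} there is no section.

\begin{proposition}\label{prop:main}
Fix the metric, and let $U$ be a nonempty open subset of $\Qh$ on which $V<h$.
\begin{enumerate}
\item[(a)] For any $V$ and $h$ there is a vector potential $A$, with compact
support in $U$ and $|A|^2\le2(h-V)$ on $\Qh$, for which $\Eh$ has no section.
\item[(b)] This bound is optimal. If $|A|^2<2(h-V)$ at all points of $\Qh$ in
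the support of $A$, then $\Eh$ has a section.
\item[(c)] For any $A$ with $dA\not\equiv0$ on $U$, the potential can be changed
on a compact subset of $U$, without changing $\Qh$, so that $\Eh$ has no
section.
\end{enumerate}
In particular, every topological type of energy surface occurs without a
section. For a given $A$, all energy surfaces of all potentials have a section
if and only if $dA\equiv0$.
\end{proposition}

For (a) take any such annulus $R$ in $U$ and put
\[
  \zeta_0=(r-r_1)(r_2-r)\,dr+(r_1+r_2-2r)\,d\varphi,\qquad
  \zeta=\sqrt{2(h-V)}\;\frac{\zeta_0}{|\zeta_0|}.
\]
Let $0\le\chi\le1$ be a cutoff function that equals $1$ near $R$ and has compact
support in the part of $U$ where $\zeta_0$ is defined and nonzero. For
$A=-\chi\zeta$ the conditions (\ref{eq:signs}) and (\ref{eq:HJ}) hold, and
$|A|^2\le2(h-V)$.

For (c) centre the coordinates at a point of $U$ where $dA\ne0$. After
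reversing $\varphi$ if necessary, $dA=B\,r\,dr\wedge d\varphi$ with $B>0$ on a
disc $r\le r_2$ contained in $U$. Put
\[
  \zeta=(r-r_1)(r_2-r)\,dr+b\,d\varphi,\qquad
  b(r,\varphi)=m-\int_0^rB(s,\varphi)\,s\,ds .
\]
First choose $m>0$ so small that $b<0$ for $r=r_2$. Then choose $r_1>0$ so small
that $b>0$ for $r=r_1$. Now (\ref{eq:signs}) holds and $d\zeta=-dA$. With a
cutoff function as before, replace $V$ by
$(1-\chi)V+\chi\,(h-\frac12|\zeta|^2)$. The new potential is still less than
$h$ on $U$, and it satisfies (\ref{eq:HJ}).

Part (b) follows from the theorem of \cite{CGE}, which says that the Reeb flow
of every contact form on a closed 3-manifold has a section. On $\Eh$ we have
\[
  \vartheta(X)=|\dot q|^2+A(\dot q),\qquad |\dot q|^2=2(h-V).
\]
By the hypothesis this is positive except where $\dot q=0$. At those points the
function $G=-dV(\dot q)$ satisfies $XG=|dV|^2>0$. So for small $\epsilon>0$ the
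form $\alpha=\vartheta+\epsilon\,dG$ has $\alpha(X)>0$ on all of $\Eh$. The
kernel of $d\alpha=d\vartheta$ on $\Eh$ is spanned by $X$. Hence $\alpha$ is a
contact form with Reeb field $X/\alpha(X)$.

Finally, if $dA\equiv0$ the equations of motion are those with $A=0$, and (b)
applies. If $dA\ne0$ at some point, we take a potential well around that point
and apply (c). \rox

The cutoff functions play no essential role. The same thing happens for
polynomial data in the Euclidean plane.

\begin{proposition}\label{prop:poly}
Let $Q=\R^2$ be Euclidean, $\rho=|q|^2$ and $A=3(q_1dq_2-q_2dq_1)$, so that the
magnetic field is constant. Let
\[
  V=-\frac{W(\rho)}{2\rho},\qquad
  W(\rho)=(\rho-1)^2(\rho-3)^2(2\rho-1)(4-\rho)+9(2-\rho)^2 .
\]
Then $H$ is a proper polynomial on $\R^4$. The level $H=0$ is regular, is a
3-sphere, and has no section.
\end{proposition}

Since $W(0)=0$, the potential is a polynomial, with leading term $\rho^5$. From
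$W'(0)=141$ we get $V(0)<0$. For $0<\rho\le\frac12$ the first summand of $W$ has
modulus at most $36(1-\rho)^2<9(2-\rho)^2$, so $W>0$. For $\frac12\le\rho\le4$
both summands are nonnegative and they have no common zero. For $\rho\ge4$ the
function
\[
  \frac{W}{(\rho-2)^2}
  =9-\Big(\rho-2-\frac1{\rho-2}\Big)^2(2\rho-1)(\rho-4)
\]
has negative derivative and tends to $-\infty$. So $W$ has exactly one positive
zero, and this zero is simple. Hence $\{V\le0\}$ is a disc with regular
boundary, and the energy surface is $S^3$.

Near the annulus $1\le\rho\le3$ put
\[
  \zeta=(\rho-1)(3-\rho)\sqrt{(2\rho-1)(4-\rho)}\;\frac{dr}{r}
        +3(2-\rho)\,d\varphi .
\]
This form satisfies (\ref{eq:signs}), and $|\zeta|^2=W/\rho=-2V$. Because
$A=3\rho\,d\varphi$, the form $A+\zeta$ is the sum of $6\,d\varphi$ and the
differential of a function of $r$. So (\ref{eq:HJ}) holds with $h=0$. \rox

Replacing $(A,V)$ by $(sA,s^2V)$ only rescales time at this energy. The example
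therefore exists for every nonzero constant field.

A perturbation may destroy the cylinder. Even then it prevents sections with
short boundary orbits.

\begin{proposition}\label{prop:near}
Let $X$ be one of the vector fields without a section constructed above, and
let $\tau_0>0$. For every smooth vector field on $\Eh$ sufficiently $C^1$ close
to $X$, each section has a binding orbit of period greater than $\tau_0$.
\end{proposition}

By (\ref{eq:signs}) we have $\dot r>0$ inside the cylinder, so there is no
closed orbit inside. Along the cylinder the boundary orbit $\gamma_1$ over
$r=r_1$ has a multiplier greater than $1$, and the orbit $\gamma_2$ over $r=r_2$
has a multiplier between $0$ and $1$. Since the flow preserves volume, both
orbits are hyperbolic. Two thin collars of the cylinder lie in the local
unstable manifold of $\gamma_1$ and the local stable manifold of $\gamma_2$.
Choose a circle $c_i$ inside each collar, oriented like $\gamma_i$. Then
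$c_1+c_2$ bounds a compact annulus $C_0$ in the interior of the cylinder.

For a nearby vector field the two orbits and their local invariant manifolds
persist. We obtain invariant collars without interior closed orbits, and
circles $c_i'$ in them close to $c_i$. The cycle $c_1'+c_2'$ bounds an annulus
$C_0'$ close to $C_0$. If $S$ is a section, (\ref{eq:collar}) gives
$S\cdot(c_1'+c_2')>0$. So the binding meets $C_0'$. If it did so in an orbit of
period at most $\tau_0$ for a sequence of vector fields converging to $X$, the
limit would be a closed orbit of $X$ through $C_0$. There is no such orbit. \rox

For example, let $A$ be as in Proposition~\ref{prop:main}(a), and identify the
energy surfaces of the vector potentials $sA$ by means of $(q,\dot q)$. Sections
exist for $0\le s<1$. The longest binding orbit of any choice of them has period
tending to infinity as $s\to1$, and for $s=1$ there is none.

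\section{Existence of sections for integrable systems}

We now prove the converse of Proposition~\ref{prop:obstacle} in the presence of
an integral. As usual, a smooth function is a Bott function if its critical set
is a union of submanifolds transverse to which the Hessian is nondegenerate.

\begin{proposition}\label{prop:integrable}
Let $X$ be a smooth vector field without zeros that preserves a volume form
$\Omega$ on a closed connected oriented 3-manifold $E$. Assume that $E$ is not a
torus bundle over $S^1$ with hyperbolic monodromy. Let $X$ have a nonconstant
integral $f$ that is a Bott function or is real analytic. Then $X$ has a section
if and only if it has no Reeb cylinder. The section can be chosen with bounded
return time.
\end{proposition}

The hypothesis on $E$ holds for every energy surface $\Eh$. Indeed, a
hyperbolic torus bundle has first Betti number $1$, and the only such manifold
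in the list of \cite{BDW} is $S^1\times S^2$, which is not a torus bundle.

We use the criterion of Schwartzman, Fried and Sullivan in the form proved in
\cite{CDHR} and stated in \cite[Section~2]{CGE}. Let $L$ be a finite union of
closed orbits. Let $E_L$ be the compact manifold obtained by replacing each
point of $L$ by its circle of normal rays. The flow extends to the boundary
tori of $E_L$ as the linearized flow. An invariant probability measure $\mu$ has
an asymptotic cycle in $H_1(E_L;\R)$. A class $y\in H^1(E_L;\R)$, represented by
a closed form $\eta$, takes the value $y(\mu)=\int\eta(X)\,d\mu$ on it. We call
$y$ {\em positive} if $y(\mu)>0$ for all ergodic $\mu$, and hence for all $\mu$.
The criterion is:
\begin{quote}
If $E_L$ carries a positive class, there is a section with binding contained in
$L$ and with bounded return time.
\end{quote}
It makes no difference whether the class is real or integral, because the
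invariant probability measures form a compact set and so positivity is an open
condition.

One implication of Proposition~\ref{prop:integrable} is
Proposition~\ref{prop:obstacle}. For the other we assume that there is no Reeb
cylinder. We shall construct a positive class near each singular leaf of $f$ and
then carry it across the Liouville tori.

\step{Step 1: Critical levels.} The function $f$ has finitely many critical
values; for the analytic case see \cite{Soucek}. We claim that each critical
level $f=f_0$ contains a finite union $K$ of closed orbits with the following
properties.
\begin{enumerate}
\item[(i)] Near each point of the level outside $K$ we have $f-f_0=\pm u^k$,
where $k\ge1$ and $u$ is smooth with $du\ne0$.
\item[(ii)] A small disc transverse to an orbit in $K$ meets the level in
finitely many $C^1$ arcs that start at the centre and are otherwise disjoint,
or in the centre alone. We call these arcs {\em branches}.
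\end{enumerate}
In a flow box, $f$ is a function on a transverse disc. In the Bott case its
normal forms at critical points are $\pm(x_1^2+x_2^2)$, $x_1x_2$ and
$\pm x_1^2$, and the claim follows. In the analytic case take an analytic disc
and write the germ of $f-f_0$ as a product of powers of distinct irreducible
germs. The product of these germs, each taken once, has no critical point on its
zero set except possibly the centre. This gives (i) away from the centre, and
the Puiseux expansions give (ii). The set where (i) fails is compact and
invariant, and it meets transverse discs in isolated points. So it is a finite
union of closed orbits. Any further closed orbit of the level can be added to
$K$.

\step{Step 2: Regular leaves.} A {\em leaf} is a connected component of a level
of $f$. We call it {\em regular} if it is a torus on a whole neighbourhood of
which $f-f_0=\pm u^k$ with $du\neq0$. All leaves in noncritical levels are
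regular, with $k=1$. Near a regular leaf the levels of $u$ are again regular
leaves. The remaining leaves are called {\em singular}, and there are finitely
many of them.

Writing $\Omega=du\wedge\sigma$ defines an invariant area form $\sigma$ on each
regular leaf $\Tor$. The 1-form $\iota_X\sigma$ is closed and has no zeros, so
the orbits on $\Tor$ are those of a linear flow in suitable coordinates. Let
$v\in H_1(\Tor;\R)$ be the asymptotic cycle of the normalized area. It is
nonzero and depends continuously on the leaf. Every invariant probability
measure on $\Tor$ has a positive multiple of $v$ as its cycle. If the direction
of $v$ is rational, all orbits on $\Tor$ are closed. For a closed curve
$\lambda$ on $\Tor$ the intersection number with $v$ is given by
\begin{equation}\label{eq:flux}
  |v\cdot\lambda|=\Big|\int_\lambda\iota_X\sigma\Big|\Big/{\rm area}(\Tor).
\end{equation}

\step{Step 3: A positive class near each singular leaf.} Let $F$ be a singular
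leaf. If it contained no closed orbit, it would be a closed surface by (i), with
Euler characteristic zero. It cannot be a torus. A torus is two-sided, so the
local functions $u=\pm|f-f_0|^{1/k}$ would fit together and $F$ would be
regular. It cannot be a Klein bottle either, because a flow without zeros on a
Klein bottle has a closed orbit \cite{Kneser}. So $F$ contains a closed orbit.
From now on $K$ denotes the part of $K$ in $F$, and we may assume that it is not
empty.

If $F$ is a single orbit, we call it a {\em circle leaf}. We then let
$y_F\in H^1(F;\R)$ be any class that is positive on this orbit.

Otherwise every orbit $\gamma$ in $K$ has branches. The return map of the
transverse disc preserves orientation, so it permutes the branches preserving
their cyclic order. All branches at $\gamma$ therefore have the same period
$m_\gamma$. By (i) and (ii), $F\sm K$ is the interior of a compact $C^1$
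immersed surface $\hat F$, and each boundary circle of $\hat F$ over $\gamma$
covers $\gamma$ exactly $m_\gamma$ times. Every component of $\hat F$ has
boundary and carries a flow without zeros tangent to the boundary. So it is an
annulus or a M\"obius band. Define a class on $K$ by
\[
  y_F(\gamma)=1/m_\gamma .
\]
It has the value $1$ on every boundary circle of $\hat F$, oriented by the flow.
It extends over each annulus, because the annulus is not a Reeb cylinder. It
also extends over each M\"obius band, with value $\frac12$ on the core. This
gives $y_F\in H^1(F;\R)$.

A closed orbit in $F\sm K$ is not contractible in $\hat F$. It is thus parallel
to a boundary circle or is the core of a M\"obius band. Cutting along it
produces an annulus between a boundary circle and this orbit or its double.
That annulus is not a Reeb cylinder, so $y_F$ has the value $1$ or $\frac12$ on
the orbit. By the Poincar\'e--Bendixson theorem, applied to the annuli and to
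the double covers of the M\"obius bands, every ergodic measure on $F$ is carried
by a closed orbit. Hence $y_F$ is positive on $F$.

In both cases $F$ is a finite cell complex, so it is a retract of a
neighbourhood and $y_F$ extends to that neighbourhood. Let $N_F$ be the
component of $\{|f-f_0|\le\epsilon\}$ that contains $F$. As $\epsilon\to0$ it
shrinks to $F$, and invariant probability measures on it accumulate only on
invariant measures on $F$. So for small $\epsilon$ there is $\delta>0$ with
\begin{equation}\label{eq:delta}
  y_F(\mu)\ge\delta\quad
  \text{for all invariant probability measures $\mu$ on } N_F .
\end{equation}
Moreover, $N_F\sm F$ is a finite union of families $T^2\times(0,\epsilon]$ of
regular leaves. For a circle leaf there is just one family, since a circle does
not disconnect a 3-manifold.

\step{Step 4: Tori of constant slope.} If there are singular leaves, their
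complement is a finite union of {\em edges}, each the product of $T^2$ with an
open interval. An edge is {\em rigid} if the direction of $v$ is constant along
it, and {\em twisting} otherwise. We claim:
\begin{quote}
If a rigid edge ends at a singular leaf $F$ that is not a circle leaf, its tori
are filled with closed orbits, and $y_F=1$ on those in $N_F$.
\end{quote}

By (i) and (ii) this end of the edge borders on one side of some component $M$
of $F\sm K$. Let $\tilde M$ be $M$ if $M$ is an annulus, and the orientable
double cover if $M$ is a M\"obius band. On the given side $u=|f-f_0|^{1/k}$ is a
smooth coordinate up to $u=0$, and its levels are tori $\Tor_u$ of the edge.
For small $u$, each compact part of $\tilde M$ can be pushed off to an embedded
piece of $\Tor_u$. The area forms $\sigma_u$ converge on it to an invariant area
form $\sigma_0$ on $\tilde M$. Hence
\[
  \liminf_{u\to0}\ {\rm area}(\Tor_u)\ge{\rm area}(\tilde M)>0 .
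\]
Let $\lambda$ be a core circle of $\tilde M$, oriented so that
$y_F(\lambda)=1$, and let $\lambda_u\subset\Tor_u$ be the pushed off curve. The
numerator in (\ref{eq:flux}) tends to $|\int_\lambda\iota_X\sigma_0|$.

If $\tilde M$ has infinite area, it follows that $v(u)\cdot\lambda_u\to0$. If it
has finite area, then by Poincar\'e recurrence and the Poincar\'e--Bendixson
theorem it contains a closed orbit. This orbit is homologous to $\pm\lambda$,
and the closed form $\iota_X\sigma_0$ vanishes along it. So the numerator tends
to zero, and again $v(u)\cdot\lambda_u\to0$.

On a rigid edge $v(u)=s(u)v_0$ with $v_0$ fixed and $s(u)>0$. By
(\ref{eq:delta}), $s(u)$ is bounded away from zero. Therefore
$v_0\cdot\lambda_u=0$. The curve $\lambda_u$ is simple, and it is not null
homologous because $y_F(\lambda_u)=1$. Its class is thus primitive. Since
$y_F(v_0)>0$, the vector $v_0$ is a positive multiple of this class. So the
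orbits on $\Tor_u$ are closed and homologous to $\lambda_u$, which proves the
claim.

\step{Step 5: Crossing a family of tori.} Let $T^2\times[0,1]$ consist of
regular leaves $\Tor_r$. Let $y_0,y_1\in H^1(T^2;\R)$ be positive on $v(0)$ and
$v(1)$ respectively. We say that they can be {\em joined} if, after blowing up
finitely many interior closed orbits, there is a positive class that restricts
to $y_0$ and $y_1$ at the two ends.

The basic operation is a jump at a torus $\Tor_r$ with closed orbits. Let
$\gamma$ be one of them, and let $y^-,y^+$ be classes with
$y^-(\gamma)=y^+(\gamma)>0$. The complement of $\gamma$ in a thin layer of tori
is the product of $S^1$ and an annulus with one puncture, where $S^1$ is
parallel to $\gamma$. So it carries a class that equals $y^-$ on the tori below
$\Tor_r$ and $y^+$ on those above. This class is positive on the other orbits of
$\Tor_r$. On the boundary torus over $\gamma$, the rays tangent to $\Tor_r$ form
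closed orbits, homologous to the neighbours of $\gamma$ in $\Tor_r$. The flow on
the boundary torus is therefore the suspension of a circle diffeomorphism with a
fixed point. All its ergodic measures are carried by closed orbits in this same
homology class, so the class is positive there too.

Consequently $y_0$ and $y_1$ can be joined if there is a piecewise constant path
$y(r)$ from one to the other with the following properties. Its value on $v(r)$
is always positive. Its finitely many jumps occur at interior points where
$v(r)$ has rational direction, and they preserve the value on $v(r)$. We need
two cases.
\begin{enumerate}
\item[(A)] If the direction of $v$ is constant and rational, and $y_0$ and $y_1$
agree on the closed orbits, then they can be joined.
\item[(B)] If the direction of $v$ is not constant, then any $y_0$ and $y_1$ as
above can be joined.
\end{enumerate}
In case (A) a single jump suffices. In case (B) continuity gives
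$0<r'<r''<1$ such that $v(r')$ and $v(r'')$ are linearly independent, have
rational directions, and span a convex cone containing $v(r)$ for
$r'\le r\le r''$.

Fix a scalar product on $H_1(T^2;\R)$. Choose a finite set $\Theta$ of rational
directions, not containing that of $v(0)$, with gaps smaller than $\pi/2$. Take
it so fine that $y_0$ is positive on the closed gap containing $v(0)$. Start
with $y_0$ and let $r$ increase towards $r'$. Whenever $v$ reaches a direction
in $\Theta$ other than the one last visited, say at $r_j<r'$, jump to the
positive multiple of $\langle v(r_j),\cdot\,\rangle$ that has the same value on
$v(r_j)$. Up to the next jump the angle between $v(r)$ and $v(r_j)$ stays below
$\pi/2$, so the new class remains positive. By uniform continuity there are only
finitely many jumps. We arrive at $r'$ with a class $y'$ that is positive on
$v(r')$.

In the same way, going backwards from $y_1$, we arrive at $r''$ with a class
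$y''$ that is positive on $v(r'')$. On $[r',r'']$ we use the class that agrees
with $y'$ on $v(r')$ and with $y''$ on $v(r'')$. It is positive on the cone.
This proves (B).

\step{Step 6: The global class.} Suppose first that there are singular leaves.
Take the sets $N_F$ so small that on each twisting edge the direction of $v$
already varies outside them. There are three kinds of edges.

On a twisting edge the classes coming from the two ends can be joined by (B).

Next consider a rigid edge with at least one end that is not a circle leaf. By
Step~4 its orbits are closed, and the class $y_F$ at such an end has the value
$1$ on them. If the other end is a circle leaf, we rescale its class so that it
also has the value $1$. This affects no other edge. The two classes can then be
joined by (A).

If all edges are of these two kinds, the classes on the pieces agree on the
tori along which the pieces are glued. By the Mayer--Vietoris sequence they are
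the restrictions of one class on $E_L$, where $L$ consists of the orbits used
for the jumps. Each ergodic measure lies over a single leaf, hence in a single
piece. So this class is positive.

The third kind is a rigid edge between two circle leaves $\gamma_1$ and
$\gamma_2$. Then $E$ consists of this edge and the two circles. We take
$L=\gamma_2$ and extend $y_{\gamma_1}$ along the edge to a class $y$ on $E_L$.
Since the direction of $v$ is constant, $y$ is positive on every torus of the
edge. For the same reason, near $\gamma_2$ the value $y(v)$ is a fixed positive
multiple of $y_{\gamma_2}(v)$, so it is bounded away from zero by
(\ref{eq:delta}). A weak limit of the normalized areas is thus an invariant
measure on $\partial E_L$ on which $y$ is positive. The flow on $\partial E_L$
is the suspension of a circle diffeomorphism with constant return time. All its
invariant probability measures have the same asymptotic cycle, determined by the
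rotation number. Hence $y$ is positive.

Finally suppose that there is no singular leaf. Then $E$ is a torus bundle over
$S^1$. Cutting along a leaf gives $T^2\times[0,1]$ and a monodromy
$\Phi\in SL(2,\Z)$ with $\Phi v(1)=v(0)$. Choose $y_0$ positive on $v(0)$ and
put $y_1=y_0\circ\Phi$. It suffices to join these two classes. If the direction
of $v$ varies, (B) applies. Otherwise it is an eigendirection of $\Phi$ with a
positive eigenvalue. This eigenvalue is $1$, since $\Phi$ is not hyperbolic. If
the direction is rational, (A) applies. If it is irrational, $\Phi$ is the
identity and $y_0=y_1$.

In every case we have found a positive class, and the criterion gives the
section. \rox

It remains to see how often Reeb cylinders occur as the energy varies. For this
no integral is needed.

\begin{proposition}\label{prop:energies}
For any system (\ref{eq:H}), the values $h$ for which some energy surface $\Eh$
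contains a Reeb cylinder form a set of measure zero. If the system is real
analytic, this set is at most countable. If in addition there is an analytic
integral $f$ on $T^*Q$ with $dH\wedge df\not\equiv0$, then, apart from countably
many values of $h$, every energy surface $\Eh$ has a section.
\end{proposition}

The form $d\vartheta$ vanishes on a surface in $\Eh$ that is tangent to $X$. By
Stokes' theorem, the actions $\oint\vartheta$ of the two boundary circles of a
Reeb cylinder, both oriented by the flow, add up to zero. We show that few
energies carry two closed orbits, possibly multiply covered, with this property.

Given a closed orbit and one of its periods, take a small three dimensional
transversal $\Sigma\subset T^*Q$ with coordinates $x\in\R^3$. Let
$P(x)=g^{\tau(x)}(x)$ be the return map with $\tau$ close to that period, and
put
\[
  I(x)=\int_0^{\tau(x)}\vartheta(X)(g^tx)\,dt-\vartheta_x\big(P(x)-x\big).
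\]
By Cartan's formula the differential of the integral is
$\tau\,dH+P^*\vartheta-\vartheta$. At a fixed point of $P$ the differential of
the last term cancels $P^*\vartheta-\vartheta$. So at fixed points $I$ is the
action, and $dI=\tau\,dH$.

Take two such transversals. Since $dH\neq0$ on them, the equation
$H(x_1)=H(x_2)$ defines a submanifold of $\Sigma_1\times\Sigma_2$. On it the
function $J=I_1(x_1)+I_2(x_2)$ satisfies
\[
  dJ=(\tau_1+\tau_2)\,dH\ne0
\]
at every pair of fixed points. A pair with total action zero is therefore a
critical point of the restriction of $H$ to the hypersurface
$\{J=0,\ dJ\ne0\}$. By Sard's theorem the corresponding energies have measure
zero. In the analytic case they form a countable set \cite{Soucek}. The pairs
consisting of a periodic point and a period form a second countable space, so
countably many return maps capture all of them. This proves the first two
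statements.

For the last one, note that the energy surfaces on which $f$ is constant are
isolated. Otherwise $dH\wedge df$ would vanish on a sequence of them converging
to some $\Eh$. It would then vanish on every short analytic arc transverse to
$\Eh$, and hence identically. So there are only countably many such surfaces.
On all the others Proposition~\ref{prop:integrable} applies. \rox

\section{Discussion}

The obstacle to closed sections found in \cite{BDW} depends only on the
manifold. Once a boundary is allowed this is no longer so. By
Proposition~\ref{prop:main}, each manifold in their list carries both systems
with a section and systems without one, and the two can be made to differ only
over an arbitrarily small disc in configuration space. If $Q$ is closed and
$h>\max V$, the vector potential of Proposition~\ref{prop:main}(a) satisfies the
strict inequality of part (b) at every higher energy. So sections exist above
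$h$ and are lost exactly at $h$.

The hypotheses of the existence results cannot simply be dropped. The system of
Proposition~\ref{prop:poly} conserves $p_\varphi$, so the exceptional set in
Proposition~\ref{prop:energies} can be nonempty for a polynomial integrable
system. The topological hypothesis in Proposition~\ref{prop:integrable} is also
needed. On a hyperbolic torus bundle with positive eigenvalues, the flow along
an eigendirection in the fibres preserves volume and has an analytic integral.
It has no closed orbit and hence no Reeb cylinder. It has no section either,
because every class in $H^1(E;\R)$ comes from the base and vanishes along the
flow.

We have not settled the case of energy surfaces that are neither integrable nor
of contact type. There we do not know whether Reeb cylinders are the only
obstacle. If they are, Proposition~\ref{prop:energies} would give a section at
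almost every energy for every system (\ref{eq:H}).

\end{document}
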